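\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Bismut torsion-parallel space forms]{Bismut torsion-parallel space forms for all canonical metric connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Zheng proved that a balanced Bismut torsion-parallel (BTP) metric with constant Chern holomorphic sectional curvature is K\"ahler or Chern flat. We extend their theorem from the Chern connection to the whole plane of canonical metric connections, and we classify the resulting space forms in all dimensions, without assuming balancedness or completeness. Besides complex space forms and Chern flat metrics there is exactly one more family. It consists of products of round odd-dimensional spheres with a Lie group carrying a bi-invariant metric, and it occurs along the Chen--Nie curve. This proves the Chen--Nie conjecture for all BTP manifolds, including its Levi-Civita case. For the Chern connection we also obtain a result without the BTP assumption: a compact Hermitian fourfold with zero holomorphic sectional curvature and nonpositive first or second Ricci curvature is Chern flat.
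\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The study of Hermitian space forms has been guided by the following conjecture.

\begin{conjecture}[{\bf Constant Holomorphic Sectional Curvature Conjecture}]\label{conj1}
If the Chern connection of a compact Hermitian manifold $(M^n,g)$ has constant holomorphic sectional curvature $c$, then $g$ is K\"ahler or Chern flat.
\end{conjecture}

For surfaces this is due to Balas and Gauduchon \cite{BG} and to Apostolov, Davidov, and Muskarov \cite{ADM}. Wang and Zheng \cite{WZ2} recently completed the case $c\neq0$ in all dimensions. For $c=0$ the conjecture holds when $n=3$, by Chen and Zheng \cite{CZ3}, and it fails when $n\geq7$, by Qin and Tian \cite{QT}. Dimensions $4$, $5$ and $6$ are open.

The same question can be asked for other connections. Let $\nabla$, $\nabla^b$, $\nabla^g$ be the Chern, Bismut, and Levi-Civita connections. The {\em canonical metric connections} are
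\[
D=D^r_s=(1-s)\Big(\frac{1+r}{2}\,\nabla+\frac{1-r}{2}\,\nabla^b\Big)+s\nabla^g,\qquad r,s\in\R .
\]
The holomorphic sectional curvature of $D$ is $H^D(X)=R^D_{X\bar XX\bar X}/|X|^4$, where $X\neq0$ has type $(1,0)$. It depends on $D$ only through the number
\[
\kappa=\kappa(D)=\frac14\big\{(1-r+rs)^2+s^2\big\}.
\]
We have $\kappa=0$ only for the Chern connection, while $\kappa(\nabla^g)=\frac12$ and $\kappa(\nabla^b)=1$. The locus $\kappa=1$ is the {\em Chen--Nie curve}. The work of Chen and Nie on surfaces \cite{CN} led to the following statement; see also \cite{CZcan}.

\begin{conjecture}[{\bf Chen--Nie}]\label{conj2}
Let $(M^n,g)$ be a compact Hermitian manifold with $H^D$ equal to a constant $c$. If $c\neq0$, then $g$ is K\"ahler. If $c=0$ and $\kappa\neq1$, then $D$ is flat.
\end{conjecture}

The conjecture makes no prediction when $c=0$ and $\kappa=1$. In that case the standard Hopf manifolds and the Bismut flat manifolds are examples (\cite{CN}, \cite{CZstr}, \cite{WYZ}).

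A Hermitian metric is {\em Bismut torsion-parallel} (BTP) if $\nabla^b$ has parallel torsion. For such metrics Conjecture \ref{conj1} is known. Chen and Zheng \cite{CZbtp} proved it in the non-balanced case and for threefolds. Wang and Zheng \cite[Theorem 2]{WZ} proved that {\em every balanced BTP metric with constant Chern holomorphic sectional curvature is K\"ahler or Chern flat}, and H. Wang \cite{HWang} obtained the case $c\neq0$ independently. For the other connections, Chen and Zheng verified Conjecture \ref{conj2} for non-balanced BTP metrics \cite{CZcan}. Their theorem on Hermitian connections with parallel torsion \cite{CZpar} covers BTP metrics with $\kappa=1$ and $c\neq0$.

Our main goal is to determine all BTP metrics with constant $H^D$, for every $D$ and in every dimension. We first describe the models that occur on the Chen--Nie curve.

Let $G$ be a simply connected Lie group with a bi-invariant metric and Lie algebra $\mathfrak k$. It may be trivial or have a Euclidean factor. Consider a Riemannian product
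\[
N=G\times S^{2n_1+1}\times\cdots\times S^{2n_m+1},\qquad m\geq0,\quad n_\alpha\geq2,
\]
with round spheres of arbitrary radii. Left translation on $G$ and the unit Hopf vector fields $\xi_1,\dots,\xi_m$ give a trivial subbundle of $TN$ with fiber $\mathfrak k\oplus\R^m$. Its orthogonal complement is the sum of the contact distributions of the spheres. Let $J_0$ be an orthogonal complex structure on the Lie algebra $\mathfrak k\oplus\R^m$ whose $\sqrt{-1}$-eigenspace is a subalgebra. Define $J$ to be $J_0$ on the trivial subbundle and the standard complex structure on each contact distribution.

We call $(N,J)$ a {\em Samelson--Hopf space}. For $m=0$ these are the spaces of Samelson \cite{Sam}. The universal covers $\R\times S^{2n-1}$ of the standard Hopf manifolds and the Calabi--Eckmann manifolds with products of round metrics are also examples.

\begin{theorem}\label{thm1}
Let $(M^n,g)$ be a connected BTP manifold with $n\geq2$, and let $D$ be a canonical metric connection. Then $H^D$ is pointwise constant if and only if one of the following holds:
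\begin{enumerate}
\item $g$ is K\"ahler and has constant holomorphic sectional curvature;
\item $\kappa=0$ and $g$ is Chern flat;
\item $\kappa=1$ and $(M^n,g)$ is locally holomorphically isometric to a Samelson--Hopf space.
\end{enumerate}
In cases {\rm (2)} and {\rm (3)} we have $H^D=0$. If $g$ is complete in case {\rm (3)}, then the universal cover of $M$ is a Samelson--Hopf space.
\end{theorem}

The theorem of Wang and Zheng is the balanced case with $\kappa=0$.

\begin{corollary}\label{cor1}
Conjecture \ref{conj2} holds for all BTP manifolds, compact or not. A BTP metric with constant Levi-Civita holomorphic sectional curvature is K\"ahler. So is a balanced BTP metric with constant $H^D$ for some $D$ with $\kappa\neq0$.
\end{corollary}

By the examples of Qin and Tian, the BTP assumption cannot be dropped from Theorem \ref{thm1} when $n\geq7$. Those examples are compact, and all their Chern Ricci tensors vanish. Our second result rules out such examples in dimension $4$, the first open dimension. It does not assume that $g$ is BTP or balanced.

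\begin{theorem}\label{thm2}
Let $(M^4,g)$ be a compact Hermitian manifold with vanishing Chern holomorphic sectional curvature. If the first or the second Chern Ricci tensor is nonpositive, then $g$ is Chern flat.
\end{theorem}

We have not been able to remove the Ricci assumption or to treat $n=5,6$. Thus Theorem \ref{thm2} settles only part of what remains of Conjecture \ref{conj1}.

As in \cite{WZ} and \cite{HWang}, and following Ni \cite{Ni}, we regard the Chern torsion of a BTP metric as a Lie bracket on the tangent space. The new step is to test the curvature on a vector that is orthogonal to its image under every derivation. We find such a vector whenever the Lie algebra is not nilpotent. It forces $c=0$ at once and gives an equation for $\kappa$.

In \S\ref{sec:pre} we express the Bismut curvature in terms of $c$, $\kappa$ and the torsion. We prove Theorem \ref{thm1} for $\kappa\neq1$ in \S\ref{sec:off} and for $\kappa=1$ in \S\ref{sec:on}. The proof of Theorem \ref{thm2}, in \S\ref{sec:four}, is independent of those two sections.

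\section{Preliminaries}\label{sec:pre}

We use the conventions of \cite{WZ}. The metric $g=\langle\,,\rangle$ is extended complex bilinearly, and $(x,y)=\langle x,\bar y\rangle$ for vectors of type $(1,0)$. The Chern torsion and curvature are $T$ and $R$, and those of $\nabla^b$ are $T^b$ and $R^b$. In a unitary frame we write $T(e_i,e_k)=\sum_jT^j_{ik}e_j$ and $R_{i\bar jk\bar\ell}=(R(e_i,\bar e_j)e_k,e_\ell)$. The metric is balanced when $\eta_i=\sum_kT^k_{ki}$ vanishes for all $i$. Squared norms of tensors are sums over all ordered indices.

Put $L_x=T(x,\cdot)$. For $x,y$ of type $(1,0)$ we have the standard formulas
\begin{equation}\label{eq:Tb}
\begin{aligned}
&(\nabla^b-\nabla)_xy=-L_xy,&&(\nabla^b-\nabla)_{\bar x}y=L_x^\ast y,\\
&T^b(x,y)=-T(x,y),&&T^b(x,\bar y)=\overline{L_x^\ast y}-L_y^\ast x,
\end{aligned}
\end{equation}
and $\nabla^g=\nabla^b-\frac12T^b$. The next lemma is known (compare \cite{CN}, \cite{CZcan}). We include a proof to fix the normalization.

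\begin{lemma}\label{lem:HD}
On any Hermitian manifold, $R^D_{x\bar xx\bar x}=R_{x\bar xx\bar x}-\kappa\,|L_x^\ast x|^2$.
\end{lemma}

\begin{proof}
The tensor $E=D-\nabla$ is a real one-form with values in skew-adjoint endomorphisms. Put $v=L_x^\ast x$ and $t=\frac12(1-r+rs)$. By \eqref{eq:Tb},
\[
E_xx=0,\qquad E_{\bar x}x=tv+\frac s2\bar v.
\]
Since $T(x,\bar x)=0$, we have
\[
R^D(x,\bar x)=R(x,\bar x)+(\nabla_xE)_{\bar x}-(\nabla_{\bar x}E)_x+[E_x,E_{\bar x}].
\]
The identities $E_xx=0$ and $E_{\bar x}\bar x=0$ pass to the covariant derivatives of $E$. By skew-adjointness, the two middle terms therefore do not contribute to $R^D_{x\bar xx\bar x}$. The last term contributes $-\langle E_{\bar x}x,E_x\bar x\rangle=-(t^2+\frac14s^2)|v|^2$.
\end{proof}

We need the following identities of Zhao and Zheng, in the form recorded in \cite[Lemma 1]{WZ}.

\begin{lemma}[\cite{ZZ}]\label{lem:ZZ}
If $g$ is BTP, then $\nabla^bT=0$, the bracket $[x,y]=T(x,y)$ satisfies the Jacobi identity, and
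\begin{align}
&R^b_{ijk\bar\ell}=0,\qquad R^b_{i\bar jk\bar\ell}=R^b_{k\bar\ell i\bar j},\label{eq:pair}\\
&R^b_{i\bar jk\bar\ell}-R^b_{k\bar ji\bar\ell}=\sum_p\big\{T^\ell_{ip}\overline{T^k_{jp}}+T^j_{kp}\overline{T^i_{\ell p}}-T^p_{ik}\overline{T^p_{j\ell}}-T^j_{ip}\overline{T^k_{\ell p}}-T^\ell_{kp}\overline{T^i_{jp}}\big\}.\label{eq:skew}
\end{align}
\end{lemma}

Until the end of \S\ref{sec:on}, $g$ is BTP and $H^D$ is pointwise constant. Fix a point of $M$. Let $c$ be the value of $H^D$ there, and let $V$ be the holomorphic tangent space with the Lie bracket of Lemma \ref{lem:ZZ}. Since $T$ is $\nabla^b$-parallel, each endomorphism
\[
\Theta_{u\bar v}=R^b(u,\bar v)|_V,\qquad u,v\in V,
\]
is a derivation of $V$. Its adjoint is $\Theta_{v\bar u}$.

\begin{lemma}\label{lem:Rb}
Put $a=\frac14(\kappa-3)$ and $b=\frac14(\kappa+1)$. In any unitary basis of $V$,
\begin{equation}\label{eq:Rb}
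\begin{aligned}
R^b_{i\bar jk\bar\ell}={}&\frac c2(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj})-\frac12\sum_pT^p_{ik}\overline{T^p_{j\ell}}\\
&+a\sum_p\big(T^j_{ip}\overline{T^k_{\ell p}}+T^\ell_{kp}\overline{T^i_{jp}}\big)+b\sum_p\big(T^\ell_{ip}\overline{T^k_{jp}}+T^j_{kp}\overline{T^i_{\ell p}}\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:HD}, applied to $D$ and to $\nabla^b$, gives $R^b_{x\bar xx\bar x}=c|x|^4+(\kappa-1)|L_x^\ast x|^2$. By \eqref{eq:pair}, the tensor $\frac12(R^b_{i\bar jk\bar\ell}+R^b_{k\bar ji\bar\ell})$ is symmetric in $i,k$ and in $j,\ell$. By polarization it equals
\[
\frac c2(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj})+\frac{\kappa-1}4\sum_p\big(T^j_{ip}\overline{T^k_{\ell p}}+T^\ell_{kp}\overline{T^i_{jp}}+T^\ell_{ip}\overline{T^k_{jp}}+T^j_{kp}\overline{T^i_{\ell p}}\big).
\]
Adding one half of \eqref{eq:skew} gives \eqref{eq:Rb}.
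\end{proof}

For $\kappa=0$ this is \cite[Lemma 8]{CZbtp}. We will use the following special case twice. If $T^1_{1p}=0$ for all $p$, then
\begin{equation}\label{eq:R11}
R^b_{1\bar1k\bar\ell}=\frac c2(\delta_{k\ell}+\delta_{1k}\delta_{1\ell})-\frac12\sum_pT^p_{1k}\overline{T^p_{1\ell}}+b\sum_p\big(T^\ell_{1p}\overline{T^k_{1p}}+T^1_{kp}\overline{T^1_{\ell p}}\big).
\end{equation}

Let $\mathfrak r$ be the solvable radical of $V$ and $\mathfrak n$ its nilradical. We recall from \cite[Chapter III]{Jac} that every derivation of $V$ maps $\mathfrak r$ into $\mathfrak n$. The quotient $V/\mathfrak r$ is semisimple, so it is perfect, its Killing form is nondegenerate, and its derivations are traceless.

\section{The case when $\kappa\neq1$}\label{sec:off}

The two lemmas and the two propositions of this section hold for every value of $\kappa$. We begin with the key observation.

\begin{lemma}\label{lem:key}
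Let $e_1\in V$ be a unit vector with $(\delta e_1,e_1)=0$ for every derivation $\delta$ of $V$. Then $c=0$, and in any unitary basis beginning with $e_1$,
\begin{equation}\label{eq:key}
(\kappa-1)\sum_{k,p}|T^p_{1k}|^2+(\kappa+1)\sum_{k,p}|T^1_{kp}|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
Taking $\delta=L_{e_p}$ gives $T^1_{1p}=0$, so \eqref{eq:R11} applies. Taking $\delta=\Theta_{e_k\bar e_\ell}$ and using \eqref{eq:pair} gives $R^b_{1\bar1k\bar\ell}=0$ for all $k,\ell$. The entry $k=\ell=1$ of \eqref{eq:R11} now reads $c=0$. The trace of \eqref{eq:R11}, multiplied by $4$, is \eqref{eq:key}.
\end{proof}

The next lemma is due to H. Wang \cite{HWang} when $\kappa=0$. His argument needs only $b>0$.

\begin{lemma}\label{lem:center}
The center of $V$ is orthogonal to $[V,V]$. In particular, if $V$ is nilpotent, then $T=0$.
\end{lemma}

\begin{proof}
Let $e_1$ be a central unit vector. The Hermitian matrix $\sum_pT^1_{kp}\overline{T^1_{\ell p}}$ has zero first row and column. Choose $e_2,\dots,e_n$ so that it is diagonal, with entries $\mu_k=\sum_p|T^1_{kp}|^2$. By \eqref{eq:R11}, the derivation $\Theta_{e_1\bar e_1}$ is diagonal. Its eigenvalue is $c$ on $e_1$ and $\frac c2+b\mu_k$ on $e_k$ for $k\geq2$. The $e_1$-component of the derivation identity gives
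\[
b(\mu_i+\mu_k)T^1_{ik}=0\qquad(i,k\geq2).
\]
Since $b>0$ and $\mu_i\geq|T^1_{ik}|^2$, all $T^1_{ik}$ vanish. This proves the first statement. If $V$ were nilpotent and not abelian, the last nonzero term of its lower central series would be central and contained in $[V,V]$.
\end{proof}

\begin{proposition}\label{prop1}
If $V$ is solvable and $T\neq0$, then $c=0$ and $\kappa=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:center} we have $\mathfrak n\neq V$. Take a unit vector $e_1\perp\mathfrak n$. Every derivation maps $V$ into $\mathfrak n$, so Lemma \ref{lem:key} applies and $c=0$. The second sum in \eqref{eq:key} vanishes because $[V,V]\subseteq\mathfrak n$. The first sum is positive because the center lies in $\mathfrak n$. Hence $\kappa=1$.
\end{proof}

\begin{proposition}\label{prop2}
If $V$ is not solvable, then $c=0$, $\kappa=0$, and $\eta=0$.
\end{proposition}

\begin{proof}
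Let $\mathsf k$ be the pullback to $V$ of the Killing form of $V/\mathfrak r$. It is a nonzero symmetric bilinear form, and $\mathsf k(\delta x,x)=0$ for every derivation $\delta$ of $V$ and every $x$. Let $e_1$ maximize $\operatorname{Re}\mathsf k(x,x)$ on the unit sphere, with maximum $\mu>0$. The first variation gives $\operatorname{Re}\mathsf k(y,e_1)=\mu\operatorname{Re}(y,e_1)$ for all $y$. Replacing $y$ by $\sqrt{-1}\,y$, we get
\[
\mathsf k(y,e_1)=\mu\,(y,e_1),\qquad\forall\ y\in V.
\]
Thus $e_1\perp\mathfrak r$, and $e_1$ satisfies the hypothesis of Lemma \ref{lem:key}. So $c=0$. Since $[V,V]+\mathfrak r=V$, the vector $e_1$ is not orthogonal to $[V,V]$. The second sum in \eqref{eq:key} is therefore positive, which forces
\begin{equation}\label{eq:less}
\kappa<1.
\end{equation}

We now use two traces that appear, for $\kappa=0$, in \cite{HWang} and \cite[\S5]{WZ} respectively. Put $K=\mathfrak r^\perp$ and take a unitary basis adapted to $V=K\oplus\mathfrak r$. Greek indices refer to $K$, the indices $i,j$ refer to $\mathfrak r$, and $p$ is unrestricted. We have $T^\alpha_{ip}=0$ because $\mathfrak r$ is an ideal, and $\sum_\alpha T^\alpha_{\alpha p}=0$ because $V/\mathfrak r$ is semisimple.

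Derivations preserve $\mathfrak r$, so $R^b_{\alpha\bar ii\bar\alpha}=0$. Summing and using \eqref{eq:Rb}, we obtain
\[
0=\frac12\sum_{\alpha,i,p}|T^p_{\alpha i}|^2+a\sum_{\alpha,i,p}|T^i_{\alpha p}|^2
=\frac{\kappa-1}4\sum_{\alpha,i,j}|T^j_{\alpha i}|^2+\frac{\kappa-3}4\sum_{\alpha,\beta,i}|T^i_{\alpha\beta}|^2.
\]
By \eqref{eq:less} both sums on the right vanish. Hence $K$ is a semisimple ideal and $[K,\mathfrak r]=0$. Each $\Theta_{e_\alpha\bar e_\alpha}$ induces a traceless map of $V/\mathfrak r$, so \eqref{eq:Rb} also gives
\[
0=\sum_{\alpha,\beta}R^b_{\alpha\bar\alpha\beta\bar\beta}=\Big(2b-\frac12\Big)\sum_{\alpha,\beta,\gamma}|T^\gamma_{\alpha\beta}|^2=\frac\kappa2\sum_{\alpha,\beta,\gamma}|T^\gamma_{\alpha\beta}|^2.
\]
Thus $\kappa=0$.

Suppose that $\mathfrak r\neq\mathfrak n$, and take a unit vector $x\in\mathfrak r$ orthogonal to $\mathfrak n$. It satisfies the hypothesis of Lemma \ref{lem:key}. It is not central, and it is orthogonal to $[V,V]\subseteq K\oplus\mathfrak n$. Then \eqref{eq:key} gives $\kappa=1$, a contradiction. So $V$ is the direct sum of a semisimple ideal and a nilpotent ideal. Every $L_x$ is therefore traceless, which means $\eta=0$.
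\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1} when $\kappa\neq1$.}]
Since $T$ is $\nabla^b$-parallel, it vanishes everywhere or nowhere. If $T=0$, then $g$ is K\"ahler and all canonical connections coincide. Schur's lemma for K\"ahler metrics gives case (1).

If $T\neq0$, Proposition \ref{prop1} shows that $V$ is not solvable at any point. By Proposition \ref{prop2}, $D$ is the Chern connection, $H^D=0$, and $g$ is balanced. The case $c=0$ of \cite[Theorem 2]{WZ}, quoted in \S\ref{intro}, shows that $g$ is Chern flat. The converse is clear.
\end{proof}

\section{The case when $\kappa=1$}\label{sec:on}

By Lemma \ref{lem:HD}, $H^D$ is now the Bismut holomorphic sectional curvature. We identify $T^b$ with the three-form $\langle T^b(\cdot,\cdot),\cdot\rangle$. We first compute the models.

\begin{proposition}\label{prop3}
Every Samelson--Hopf space is a complete BTP Hermitian manifold with $\nabla^bR^b=0$ and with zero Bismut holomorphic sectional curvature.
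\end{proposition}

\begin{proof}
Let the $\alpha$-th sphere have radius $1/\sigma_\alpha$ and contact distribution $W_\alpha$. Let $J_\alpha$ be equal to $J$ on $W_\alpha$ and to zero on $W_\alpha^\perp$, and put $\omega_\alpha=\langle J_\alpha\cdot,\cdot\rangle$. Then $\nabla^g\xi_\alpha=\sigma_\alpha J_\alpha$ and $d\xi_\alpha^\flat=2\sigma_\alpha\omega_\alpha$. Consider the metric connection $\nabla^N$ with torsion three-form
\begin{equation}\label{eq:modelT}
\tau=\tau_0+2\sum_\alpha\sigma_\alpha\,\xi_\alpha^\flat\wedge\omega_\alpha,
\end{equation}
where $\tau_0(X,Y,Z)=-\langle[X,Y]_{\mathfrak k},Z\rangle$ on $G$. This is a product connection. On $G$ it makes the left-invariant fields parallel. On each sphere it is the characteristic connection of the Sasakian structure, for which $\xi_\alpha$ and $J_\alpha$ are parallel \cite[\S8]{FI}. Hence $J$ and $\tau$ are $\nabla^N$-parallel.

The $\sqrt{-1}$-eigenspace of $J_0$ is an isotropic subalgebra, and each $\omega_\alpha$ has type $(1,1)$. So $\tau$ has no $(3,0)$ part. The bracket of two vector fields of type $(1,0)$, which is $\nabla^N_XY-\nabla^N_YX-\tau(X,Y)$, therefore has type $(1,0)$. Thus $J$ is integrable and $\nabla^N=\nabla^b$.

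The connection is flat on the trivial subbundle $\mathfrak k\oplus\R^m$. The bundle $W_\alpha$ is the pullback of the tangent bundle of $\C{\mathbb P}^{n_\alpha}$, whose metric has holomorphic sectional curvature $4\sigma_\alpha^2$. For a basic horizontal field $Y$ we have $\nabla^N_{\xi_\alpha}Y=2\sigma_\alpha JY$. So on $W_\alpha$ our connection is the pullback connection plus $2\sigma_\alpha\xi_\alpha^\flat\otimes J$, and its curvature is the Fubini--Study curvature plus $4\sigma_\alpha^2\omega_\alpha\otimes J$. In a unitary frame of $W_\alpha$ this reads
\begin{equation}\label{eq:modelR}
R^b_{i\bar jk\bar\ell}=2\sigma_\alpha^2(\delta_{i\ell}\delta_{kj}-\delta_{ij}\delta_{k\ell}).
\end{equation}
All components whose indices do not lie in a single $W_\alpha$ vanish. The tensor $R^b$ is thus parallel and skew in $i,k$, which proves the proposition.
\end{proof}

For the converse, assume that $\kappa=1$ and $T\neq0$. By Propositions \ref{prop1} and \ref{prop2}, $V$ is solvable and $c=0$ at every point. In \eqref{eq:Rb} we have $a=-\frac12$ and $b=\frac12$. That formula shows that $\nabla^bR^b=0$ and that
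\begin{equation}\label{eq:anti}
\Theta_{u\bar v}w=-\Theta_{w\bar v}u,\qquad\forall\ u,v,w\in V.
\end{equation}
The span $\mathfrak h$ of the maps $\Theta_{u\bar v}$ is closed under adjoints. So there is an orthogonal decomposition
\[
V=V_0\oplus V_1\oplus\cdots\oplus V_m,
\]
where $V_0$ is the common kernel of $\mathfrak h$ and $V_1,\dots,V_m$ are irreducible $\mathfrak h$-invariant subspaces. In the rest of this section $1\leq\alpha,\beta\leq m$, $n_\alpha=\dim V_\alpha$, and $\Pi_\alpha$ is the orthogonal projection onto $V_\alpha$.

\begin{lemma}\label{lem:blocks}
The space $V_0$ is a subalgebra, and each $V_\alpha$ is an abelian ideal with $n_\alpha\geq2$. There are vectors $z_\alpha\in V_0$, orthogonal to $[V,V]$, such that
\begin{equation}\label{eq:scalar}
[y,u]=(y,z_\alpha)\,u,\qquad\forall\ y\in V,\ u\in V_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, $\Theta_{u\bar v}=0$ if $u,v$ lie in different summands or if both lie in $V_0$. Let $\mathfrak h_\alpha$ be the span of the $\Theta_{u\bar v}$ with $u,v\in V_\alpha$, so that $\mathfrak h=\sum_\alpha\mathfrak h_\alpha$. By \eqref{eq:anti}, $\mathfrak h_\alpha$ annihilates $V_\alpha^\perp$. It follows that $\mathfrak h_\alpha$ acts irreducibly on $V_\alpha$, that $\mathfrak h_\alpha V=V_\alpha$, and that the common kernel of $\mathfrak h_\alpha$ is $V_\alpha^\perp$. Since $\Theta_{u\bar v}u=0$, we must have $n_\alpha\geq2$. The space $V_0$ is a common kernel of derivations, so it is a subalgebra.

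Let $y\in V_\alpha^\perp$. Then $[\delta,L_y]=L_{\delta y}=0$ for $\delta\in\mathfrak h_\alpha$. So $L_y$ preserves $V_\alpha=\mathfrak h_\alpha V$, and it acts there as a scalar by Schur's lemma. In particular $[V_\alpha,V_\beta]\subseteq V_\alpha\cap V_\beta=0$ for $\alpha\neq\beta$.

For the same $y$, the skew form $\Omega(w,w')=([w,w'],y)$ on $V_\alpha$ is $\mathfrak h_\alpha$-invariant. Fix $v\in V_\alpha$. The trilinear form $\Omega(\Theta_{u\bar v}w,w')$ on $V_\alpha$ is then symmetric in $w,w'$, and it is skew in $u,w$ by \eqref{eq:anti}. Such a form is zero. Hence $\Omega=0$, that is, $[V_\alpha,V_\alpha]\subseteq V_\alpha$. The subspace $[V_\alpha,V_\alpha]$ is $\mathfrak h_\alpha$-invariant, and it differs from $V_\alpha$ because $V$ is solvable. Therefore it is zero.

So $V$ acts on the abelian ideal $V_\alpha$ through a linear functional that vanishes on $V_0^\perp$. By the Jacobi identity this functional also vanishes on $[V,V]$. Let $z_\alpha$ be its dual vector.
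\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1} when $\kappa=1$.}]
The K\"ahler case is treated as before, and Proposition \ref{prop3} shows that case (3) gives $H^D=0$. Assume that $T\neq0$, and keep the notation above. We will show that $T^b$ and $R^b$ agree at our point with those of a model.

Put $\sigma_\alpha=|z_\alpha|/\sqrt2$. Inserting \eqref{eq:scalar} into \eqref{eq:Rb}, with all four indices in $V_\alpha$, gives \eqref{eq:modelR}. Since $\mathfrak h_\alpha\neq0$, we have $\sigma_\alpha>0$. The other components of $R^b$ vanish, by the proof of Lemma \ref{lem:blocks}.

Next take a unit vector $u\in V_\alpha$ and $y,y'\in V_\alpha^\perp$. In formula \eqref{eq:Rb} for $R^b_{u\bar uy\bar y'}$, the first and the last sum both equal $(y,z_\alpha)\overline{(y',z_\alpha)}$, so their contributions cancel. We are left with
\[
0=R^b_{u\bar uy\bar y'}=-\frac12\big((L_{z_\alpha}+L_{z_\alpha}^\ast)y,y'\big).
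\]
The map $L_{z_\alpha}$ preserves $V_\alpha^\perp$ and equals $|z_\alpha|^2$ on $V_\alpha$. Hence
\begin{equation}\label{eq:Lz}
L_{z_\alpha}+L_{z_\alpha}^\ast=4\sigma_\alpha^2\,\Pi_\alpha.
\end{equation}

Let $W_0$ and $W_\alpha$ be the real subspaces underlying $V_0$ and $V_\alpha$, and let $\omega_\alpha$ be the K\"ahler form of $W_\alpha$. Define real unit vectors
\[
\xi_\alpha=\frac{\sqrt{-1}}{2\sigma_\alpha}(\bar z_\alpha-z_\alpha)\in W_0.
\]
The real three-form $T^b$ is determined by its components $T^b(x,y,\bar w)=-([x,y],w)$. So Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:Tsplit}
T^b=\tau_0+2\sum_\alpha\sigma_\alpha\,\xi_\alpha^\flat\wedge\omega_\alpha,\qquad\tau_0\in\Lambda^3W_0^\ast.
\end{equation}
Since $z_\alpha\perp[V,V]$, we have $L_y^\ast z_\alpha=0$ for all $y\in V$. By \eqref{eq:Tb} and \eqref{eq:Lz},
\[
T^b(\xi_\alpha,y)=\frac{\sqrt{-1}}{2\sigma_\alpha}(L_{z_\alpha}^\ast+L_{z_\alpha})y=2\sigma_\alpha\sqrt{-1}\,\Pi_\alpha y.
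\]
In other words $\iota_{\xi_\alpha}T^b=2\sigma_\alpha\omega_\alpha$. Comparing with \eqref{eq:Tsplit}, we find that $\xi_1,\dots,\xi_m$ are orthonormal and that $\iota_{\xi_\alpha}\tau_0=0$.

The curvature $R^b$ annihilates $W_0$, and $T^b$ is parallel. The first Bianchi identity therefore shows that $-T^b$ is a Lie bracket on $W_0$. The metric is invariant for this bracket because $T^b$ is a three-form. The vectors $\xi_\alpha$ are central, so $W_0=\mathfrak k\oplus\R^m$ as an orthogonal sum of ideals. The $\sqrt{-1}$-eigenspace of $J_0=J|_{W_0}$ is the subalgebra $V_0$.

These data define a Samelson--Hopf space $N$. By \eqref{eq:modelT} and \eqref{eq:modelR}, there is a complex linear isometry from our tangent space to a tangent space of $N$ that preserves $T^b$ and $R^b$. Both Bismut connections have parallel torsion and curvature, so this map extends to a local affine isomorphism \cite[Chapter VI, Theorem 7.4]{KN}. The extension preserves the parallel tensors $g$ and $J$. Parallel transport shows that the same $N$ serves at every point of $M$.

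If $g$ is complete, then so is $\nabla^b$, since it has the same geodesics as $\nabla^g$. The isomorphism then extends to the universal cover \cite[Chapter VI, Theorem 7.8]{KN}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor1}.}]
Only the last statement with $\kappa=1$ needs an argument. Suppose that $T\neq0$. Taking the double trace in \eqref{eq:Rb} and in \eqref{eq:modelR} gives
\[
\frac12|T|^2-|\eta|^2=\sum_{i,k}R^b_{i\bar ik\bar k}=-2\sum_\alpha\sigma_\alpha^2\,n_\alpha(n_\alpha-1)\leq0.
\]
So $\eta\neq0$, and $g$ is not balanced.
\end{proof}

\section{Compact fourfolds without the BTP assumption}\label{sec:four}

In this section $(M^n,g)$ is a compact Hermitian manifold with zero Chern holomorphic sectional curvature, whose first or second Chern Ricci tensor is nonpositive. We work in unitary frames and sum over repeated indices. The $(1,0)$ and $(0,1)$ parts of $\nabla$ are $\nabla'$ and $\nabla''$.

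The Bianchi identities of the Chern connection are (see for instance \cite[\S2]{CZ3})
\begin{align}
&\nabla_{\bar j}T^\ell_{ik}=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell},\label{eq:B1}\\
&\nabla_mR_{i\bar jk\bar\ell}-\nabla_iR_{m\bar jk\bar\ell}=T^p_{im}R_{p\bar jk\bar\ell},\label{eq:B2}\\
&\nabla_mT^\ell_{ik}+\nabla_iT^\ell_{km}+\nabla_kT^\ell_{mi}=\mathcal J^\ell_{mik}:=T^\ell_{mp}T^p_{ik}+T^\ell_{ip}T^p_{km}+T^\ell_{kp}T^p_{mi}.\label{eq:B3}
\end{align}
The divergence theorem reads $\int_M\nabla_iX^i=\int_M\eta_iX^i$. Put
\[
P^{j\ell}_{ik}=\frac12(R_{i\bar jk\bar\ell}+R_{i\bar\ell k\bar j}),\qquad Q^{j\ell}_{ik}=\frac12(R_{i\bar jk\bar\ell}+R_{k\bar\ell i\bar j}).
\]
Polarization gives $R_{i\bar jk\bar\ell}+R_{k\bar ji\bar\ell}+R_{i\bar\ell k\bar j}+R_{k\bar\ell i\bar j}=0$. So $P$ is symmetric in its upper indices and skew in its lower indices, $Q$ is skew in both pairs, and
\begin{equation}\label{eq:PQ}
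R_{i\bar jk\bar\ell}=P^{j\ell}_{ik}+\overline{P^{ik}_{j\ell}}+Q^{j\ell}_{ik},\qquad\nabla_{\bar j}T^\ell_{ik}=-2\big(P^{j\ell}_{ik}+Q^{j\ell}_{ik}\big).
\end{equation}

For vanishing first Ricci tensor, the first two assertions below were observed in \cite{QT}.

\begin{lemma}\label{lem:traces}
The metric is balanced, and every contraction of an upper with a lower index of $P$ or $Q$ vanishes. Moreover $\nabla_{\bar i}T^\ell_{ik}=0$ and $\nabla_\ell T^\ell_{ik}=0$.
\end{lemma}

\begin{proof}
Put $\Phi_{i\bar j}=P^{jk}_{ik}$ and $\Psi_{i\bar j}=Q^{jk}_{ik}$. Then $\tr\Phi=0$ and $\Psi$ is Hermitian. By \eqref{eq:PQ}, the two Ricci tensors and the derivative of $\eta$ are
\[
\rho^{(1)}=\Psi+\Phi+\Phi^\ast,\qquad\rho^{(2)}=\Psi-\Phi-\Phi^\ast,\qquad\nabla_{\bar j}\eta_i=2(\Phi+\Psi)_{i\bar j}.
\]
The divergence theorem gives $\int_M|\eta|^2=2\int_M\tr\rho^{(1)}=2\int_M\tr\rho^{(2)}$. Hence $\eta=0$, and the nonpositive Ricci tensor vanishes. Now $\Phi=-\Psi$, so $\rho^{(1)}=-\Psi$ and $\rho^{(2)}=3\Psi$. Thus $\Phi=\Psi=0$. The last two identities follow by contracting \eqref{eq:PQ} and \eqref{eq:B3}.
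\end{proof}

In particular all Ricci contractions of $R$ vanish, and integration by parts produces no torsion terms. Define three functions on $M$ by
\[
f_1=T^\ell_{mp}\overline{T^\ell_{ik}}\,Q^{mp}_{ik},\qquad f_2=T^m_{ip}\overline{T^\ell_{ik}}\,Q^{\ell p}_{mk},\qquad f_3=T^m_{ip}\overline{T^\ell_{ik}}\,P^{\ell p}_{mk}.
\]

\begin{proposition}\label{prop4}
In every dimension we have
\begin{align}
&\int_Mf_3=2\int_M|P|^2,\label{eq:I1}\\
&\int_M|\nabla'T|^2=\int_M|\nabla''T|^2=-2\int_Mf_2,\label{eq:I2}\\
&\frac13\int_M|\mathcal J|^2=\int_M(2f_1-4f_2+4f_3).\label{eq:I3}
\end{align}
\end{proposition}

\begin{proof}
Symmetrizing \eqref{eq:B2} in $j,\ell$ gives $\nabla_mP^{j\ell}_{ik}-\nabla_iP^{j\ell}_{mk}=T^p_{im}P^{j\ell}_{pk}$. Take this for the triples $(m,i,k)$, $(i,k,m)$, $(k,m,i)$, and add with signs $+,-,+$. We obtain the transport equation used in \cite{CZ3} and \cite{WZ2}:
\[
2\nabla_mP^{j\ell}_{ik}=T^p_{im}P^{j\ell}_{pk}+T^p_{ik}P^{j\ell}_{pm}+T^p_{mk}P^{j\ell}_{pi}.
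\]
Set $j=m$ and multiply by $\overline{T^\ell_{ik}}$. The middle term is a trace of $P$, and each of the other two terms gives $f_3$. Hence
\begin{equation}\label{eq:divP}
\overline{T^\ell_{ik}}\,\nabla_mP^{m\ell}_{ik}=f_3.
\end{equation}
Integrating by parts and using \eqref{eq:PQ} gives \eqref{eq:I1}, since $P$ and $Q$ are orthogonal.

Next we use the commutation formula
\[
(\nabla_m\nabla_{\bar j}-\nabla_{\bar j}\nabla_m)T^\ell_{ik}=R_{m\bar jp\bar\ell}T^p_{ik}-R_{m\bar ji\bar p}T^\ell_{pk}-R_{m\bar jk\bar p}T^\ell_{ip}.
\]
By Lemma \ref{lem:traces}, its two contractions are
\[
\nabla_m\nabla_{\bar m}T=\nabla_{\bar m}\nabla_mT,\qquad
\nabla_m\nabla_{\bar\ell}T^m_{ik}=-R_{m\bar\ell i\bar p}T^m_{pk}-R_{m\bar\ell k\bar p}T^m_{ip}.
\]
The first of these gives the first equality in \eqref{eq:I2}. Now apply $\nabla_m$ to the identity $\nabla_{\bar m}T^\ell_{ik}+\nabla_{\bar\ell}T^m_{ik}=-4P^{m\ell}_{ik}$ and multiply by $\overline{T^\ell_{ik}}$. By \eqref{eq:divP} and \eqref{eq:PQ},
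\[
\overline{T^\ell_{ik}}\,\nabla_{\bar m}\nabla_mT^\ell_{ik}=-4f_3+2T^m_{ip}\overline{T^\ell_{ik}}R_{m\bar\ell k\bar p}=-4f_3+2(f_3+\overline{f_3}+f_2).
\]
The integral of $f_3$ is real by \eqref{eq:I1}, so integration completes the proof of \eqref{eq:I2}.

Finally, $\mathcal J$ is skew in its lower indices, so \eqref{eq:B3} gives $\frac13|\mathcal J|^2=\mathcal J^\ell_{mik}\overline{\nabla_mT^\ell_{ik}}$. Integrating by parts and using Lemma \ref{lem:traces}, we get
\[
\frac13\int_M|\mathcal J|^2=-\int_M\overline{T^\ell_{ik}}\,\big(T^\ell_{mp}\nabla_{\bar m}T^p_{ik}+T^p_{km}\nabla_{\bar m}T^\ell_{ip}+T^p_{mi}\nabla_{\bar m}T^\ell_{kp}\big).
\]
By \eqref{eq:PQ}, the first term contributes $2f_1$. The other two terms are equal, as one sees by exchanging $i$ and $k$. Each contributes
\[
2\,\overline{T^\ell_{ik}}\,T^p_{mi}\big(P^{m\ell}_{kp}+Q^{m\ell}_{kp}\big)=2f_3-2f_2.
\]
This proves \eqref{eq:I3}.
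\end{proof}

The dimension enters only through the following pointwise identity.

\begin{lemma}\label{lem:four}
If $n\leq4$, then $f_1+4f_2=0$.
\end{lemma}

\begin{proof}
Alternation over five indices gives zero when $n\leq4$. Hence
\[
\sum_{\pi\in S_5}\operatorname{sgn}(\pi)\ T^{i_{\pi(1)}}_{i_1i_2}\ \overline{T^{i_3}_{i_{\pi(2)}i_{\pi(3)}}}\ Q^{i_{\pi(4)}i_{\pi(5)}}_{i_4i_5}=0.
\]
Since $T$ and $Q$ are trace-free, a term vanishes unless
\[
\pi(1)\notin\{1,2\},\qquad\pi(2),\pi(3)\neq3,\qquad\pi(4),\pi(5)\notin\{4,5\}.
\]
Four such permutations have $\pi(1)=3$. By the skew symmetries of $T$ and $Q$, each contributes the same as the even permutation with values $(3,4,5,1,2)$, namely $f_1$. The remaining sixteen have $\pi(1)\in\{4,5\}$. Each contributes the same as the even permutation with values $(4,1,5,3,2)$, namely $f_2$. So $4f_1+16f_2=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}.}]
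By Proposition \ref{prop4} and Lemma \ref{lem:four},
\[
\frac13\int_M|\mathcal J|^2=\int_M(4f_3-12f_2)=8\int_M|P|^2+6\int_M|\nabla'T|^2.
\]
By \eqref{eq:B3} we have $|\mathcal J|\leq3|\nabla'T|$, so the left side is at most $3\int_M|\nabla'T|^2$. Therefore $\nabla'T=0$. Then \eqref{eq:I2} gives $\nabla''T=0$, and \eqref{eq:PQ} gives $P=Q=0$ and $R=0$.
\end{proof}

\end{document}
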